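\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Sph}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\Bor}{\operatorname{Bor}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\CapVol}{\mathcal V}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sq}{\operatorname{sq}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
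\newtheorem{remark}[theorem]{Remark}
\setlist{nosep}

\title{Gromov--Hausdorff Distances Between Spheres:\\ Sharp Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate at which the Gromov--Hausdorff distance between unit round spheres approaches \(\pi/2\), including the leading constant. Along any sequence of pairs with \(m\ge3\) and \(m/n\to0\),
\[
 \frac\pi2-\dgh(\Sph^m,\Sph^n)\sim\sqrt{\frac{m-2}{n}\,\log\frac nm}.
\]
For all \(3\le m<n\) we determine the left side up to absolute constant factors. Previously, even its order of magnitude was unknown for every fixed \(m\ge3\). Volume comparison produces the coefficient \(m\). To reach \(m-2\), we prove an inequality of \v Sid\'ak type for odd Lipschitz functions of a Gaussian vector, and deduce that the chromatic number of a Borsuk graph on \(\Sph^n\) exceeds the volume bound by a factor of nearly \(n\) in the relevant range. We also show that the two conditions of Lim, M\'emoli and Wang, under which the Vietoris--Rips coindex bound loses a factor of two, are necessary as well as sufficient.
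\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 53C23; secondary 52C17, 60E15, 05C15, 55M20.

\smallskip
\noindent\textbf{Keywords.}
Gromov--Hausdorff distance, round spheres, Borsuk graphs, \v Sid\'ak's inequality, equivariant localization, projective codes.

\section{Introduction}
\label{sec:intro}

The Gromov--Hausdorff distance measures how well the points of two compact metric spaces can be matched without changing distances. It is seldom known exactly, and the unit spheres \((\Sph^m,d_m)\) with their geodesic metrics have become the standard test family since the work of Lim, M\'emoli and Smith \cite{LMS}.

We use the description of the distance by correspondences \cite[Theorem~7.3.25]{BBI}. A \emph{correspondence} between \(X\) and \(Y\) is a set \(\mathcal R\subseteq X\times Y\) with both projections surjective, and
\[
 \dgh(X,Y)=\frac12\inf_{\mathcal R}\dis(\mathcal R),\qquad
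 \dis(\mathcal R):=\sup_{(x,y),(x',y')\in\mathcal R}|d_X(x,x')-d_Y(y,y')|.
\]
The distortion of a map means that of its graph. The distance between two spheres is at most \(\pi/2\), and our subject is the \emph{deficit}
\[
 h_{m,n}:=\frac\pi2-\dgh(\Sph^m,\Sph^n)\qquad(1\le m<n).
\]

Topology gives lower bounds for the distance. Let \(\VR(\Sph^m;r)\) be the Vietoris--Rips complex, whose simplices are the finite sets of diameter at most \(r\). Let \(c_{m,n}\) be the infimum of those \(r\) for which a continuous odd map \(\Sph^n\to|\VR(\Sph^m;r)|\) exists. Adams et al.\ \cite{Polymath} proved that
\begin{equation}
\label{eq:polymath}
 2\dgh(\Sph^m,\Sph^n)\ge c_{m,n}\ge\zeta_m:=\arccos\Bigl(-\frac1{m+1}\Bigr)>\frac\pi2 .
\end{equation}
Thus the ratio \(R(m,n):=2\dgh(\Sph^m,\Sph^n)/c_{m,n}\) lies in \([1,2)\). It equals \(1\) when \(m=1\), by Harrison and Jeffs \cite{HJ}, and when \(n=m+1\), by Kim, Lim and M\'emoli \cite{KLM}. The pairs with \(c_{m,n}=\zeta_m\) are characterized in \cite{Plateau}.

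For fixed \(m\) and large \(n\), Harrison and Jeffs proved that \(h_{1,n}\) has order \(n^{-1}\), that \(h_{2,n}\) has order \(n^{-1/2}\), and that \(h_{m,n}=\Omega(n^{-1/2})\) for each \(m\ge2\) \cite[Theorem~1.1, Corollaries~1.4 and~1.5]{HJ}. They conjectured the order \(n^{-1/m}\) in general. The spherical joins of \cite{KLM} carry such constructions to other pairs of dimensions without changing the distortion. In the opposite direction, Lim, M\'emoli and Wang \cite[Main Theorem]{LMW} proved
\begin{equation}
\label{eq:LMW}
 c_{m,n}\le\pi-\arcsin(n^{-1/m}),\qquad
 h_{m,n}\le\gamma_{m,n}:=\sqrt{\frac mn}\left(\frac\pi2+\sqrt{\log\frac{en}m}\right).
\end{equation}
The second bound rules out the conjectured order for \(m\ge3\). They deduced that \(R(m,n)>1\) for fixed \(m\ge3\) and large \(n\), and that \(R(m,n)\to2\) if \(\log n/m\to0\) and \(m/n\to0\).

For fixed \(m\ge3\), these results leave \(nh_{m,n}^2\) anywhere between a positive constant and \((m+o(1))\log n\). We improve both ends and make them meet. Throughout, limits are taken along sequences of pairs \((m,n)\), and the constants in \(O(\cdot)\) are absolute.

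\begin{maintheorem}
\leavevmode
\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{item:I} For \(1\le m<n\),
\[
 c_{m,n}\longrightarrow\frac\pi2\quad\Longleftrightarrow\quad\frac{\log n}m\longrightarrow0 .
\]
\item\label{item:II} For all \(3\le m<n\),
\[
 n\,h_{m,n}^2=(m-2)\log\frac nm+O\Bigl(m\log\log\frac{3n}m\Bigr).
\]
Consequently, if \(m\ge3\) and \(m/n\to0\), then
\[
 \dgh(\Sph^m,\Sph^n)=\frac\pi2-(1+o(1))\sqrt{\frac{m-2}n\,\log\frac nm}.
\]
\item\label{item:III} There is an absolute constant \(C\) such that, for all \(3\le m<n\),
\[
 \frac1C\sqrt{\frac mn\log\frac{en}m}\le h_{m,n}\le C\sqrt{\frac mn\log\frac{en}m}.
\]
\end{enumerate}
Furthermore, \(R(m,n)\to2\) if and only if \(\log n/m\to0\) and \(m/n\to0\).
\end{maintheorem}

Part~\ref{item:II} is the principal result. The implications from right to left in part~\ref{item:I} and in the last assertion, and the upper bound in part~\ref{item:III}, are due to \cite{LMW}. As an illustration, part~\ref{item:II} gives
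\[
 \dgh(\Sph^3,\Sph^n)=\frac\pi2-(1+o(1))\sqrt{\frac{\log n}n},
\]
so \(\gamma_{3,n}\) overestimates the deficit by a factor tending to \(\sqrt3\). The coefficient \(m-2\) is also consistent with the absence of a logarithm for \(m=2\). Together with \cite{HJ}, part~\ref{item:III} gives the order of \(h_{m,n}\) for every pair \(1\le m<n\).

We do not settle whether \(R(2,n)>1\) for some \(n\), which is \cite[Question~1]{LMW}. When \(n/m\) stays bounded, we obtain the deficit only up to constant factors. The distance tends to \(\pi/4\) if \(n/m\to1\) \cite{KLM}, which suggests the following question.

\begin{question}
Fix \(q>1\). Does \(\dgh(\Sph^m,\Sph^{\lceil qm\rceil})\) converge as \(m\to\infty\), and what is its limit?
\end{question}

\paragraph{Proof strategy and organization.}
Both halves of part~\ref{item:II} compare the same two numbers. The sphere \(\Sph^m\) has room for roughly \(h^{-m}\) points at mutual distance \(h\). Covering \(\Sph^n\) by sets of diameter \(\pi-2h\) turns out to require roughly \(ne^{nh^2/2}\) sets. For fixed \(m\), these numbers balance when \(nh^2\approx(m-2)\log n\). Volume accounts for the factor \(e^{nh^2/2}\), and the Borsuk--Ulam theorem separately gives \(n\). The difficulty is to obtain their product for arbitrary sets.

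Section~\ref{sec:coindex} proves part~\ref{item:I} and is independent of the sections that follow it. Section~\ref{sec:gauss} establishes a Gaussian inequality for odd Lipschitz functions. Section~\ref{sec:borsuk} converts it into the covering bound just described, and so into a lower bound for \(\dgh\). Section~\ref{sec:upper} obtains the matching upper bound by inserting random projective codes into a construction of Harrison and Jeffs. Section~\ref{sec:consequences} completes the proof and compares the result with the method of \cite{LMW}.

\section{A lower bound for the coindex threshold}
\label{sec:coindex}

This section shows that \(c_{m,n}\) stays away from \(\pi/2\) once \(n\) is exponential in \(m\). The usual proof of \(c_{m,n}\ge\zeta_m\) applies the Borsuk--Ulam theorem to barycenters; see \cite{Plateau}, and \cite{ABF} for related arguments with odd maps. We apply it to a higher odd moment and finish with Welch's inequality \cite{Welch}.

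\begin{proposition}[Moment obstruction]
\label{prop:moment}
Let \(m,j\ge1\) and \(k=2j-1\). If \(n\ge\binom{m+k}k\), then
\[
 c_{m,n}\ge\frac\pi2+\arcsin\left(\Bigl[2\tbinom{m+j}j\Bigr]^{-1/k}\right).
\]
\end{proposition}

\begin{proof}
Suppose that \(r\le\pi\) and that a continuous odd map \(\Sph^n\to|\VR(\Sph^m;r)|\) exists. Regard points of the complex as finitely supported probability measures. The map \(\mu\mapsto\int x^{\otimes k}\,d\mu\) is continuous and odd, and its values are symmetric tensors, which form a space of dimension \(\binom{m+k}k\le n\). By the Borsuk--Ulam theorem it vanishes at some \(\mu\).

Let \(\xi=\langle x,y\rangle\), where \(x,y\) are independent with law \(\mu\). Then \(\mathbb E\,\xi^k=0\). Since \(\xi=1\) with positive probability, \(\xi\) also takes negative values. Hence \(r>\pi/2\), and \(\xi\ge-\eta\) with \(\eta:=\sin(r-\pi/2)\). The positive and negative parts of \(\xi^k\) have equal means, so
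\[
 \mathbb E\,\xi^{2j}\le\mathbb E\,|\xi|^k\le2\eta^k .
\]
On the other hand, \(M:=\int x^{\otimes j}(x^{\otimes j})^{\mathsf T}\,d\mu\) is a symmetric operator of trace one on a space of dimension \(\binom{m+j}j\). Therefore \(\mathbb E\,\xi^{2j}=\tr M^2\ge\binom{m+j}j^{-1}\), and the claim follows.
\end{proof}

\paragraph{Proof of part \ref{item:I} of the Main Theorem.}
If \(\log n/m\to0\), then \(c_{m,n}\to\pi/2\) by \eqref{eq:polymath} and \eqref{eq:LMW}. Conversely, suppose that \(c_{m,n}\to\pi/2\). Then \(m\to\infty\) by \eqref{eq:polymath}. Assume that \(\log n\ge\varepsilon m\) along a subsequence, for some \(\varepsilon>0\). Choose \(\kappa>0\) with \(2\kappa\log\frac{e(1+2\kappa)}{2\kappa}<\varepsilon\), and put \(j=\lfloor\kappa m\rfloor\) and \(k=2j-1\). For large \(m\) in the subsequence,
\[
 \binom{m+k}k\le\binom{m+2j}{2j}\le\Bigl(\frac{e(m+2j)}{2j}\Bigr)^{2j}\le n .
\]
As \(\binom{m+j}j\le2^{m+j}\), Proposition~\ref{prop:moment} gives
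\[
 \liminf\,\sin\Bigl(c_{m,n}-\frac\pi2\Bigr)\ge2^{-(1+\kappa)/(2\kappa)}>0
\]
along that subsequence, a contradiction.\qed

\section{A Gaussian inequality for odd Lipschitz functions}
\label{sec:gauss}

Write \(\nu_d\) for the standard Gaussian measure on \(\R^d\). The goal of this section is the following estimate.

\begin{theorem}[Nonlinear \v Sid\'ak-type inequality]
\label{thm:sidak}
Let \(g_1,\dots,g_N\colon\R^d\to\R\) be odd and \(1\)-Lipschitz. For every \(t\ge2\),
\[
 \nu_d\{x:|g_i(x)|<t\text{ for all }i\}\ge\exp\bigl(-22\,Nt\,e^{-t^2/2}\bigr).
\]
\end{theorem}

For linear functions, the Khatri--\v Sid\'ak inequality \cite{Khatri,Sidak} gives the lower bound \(\nu_1([-t,t])^N\). Theorem~\ref{thm:sidak} loses only a factor \(O(t^2)\) in the exponent, although the set need not be convex. Gaussian concentration and a union bound give \(1-2Ne^{-t^2/2}\), which says nothing in the range of \(N\) that we need.

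Since \(g_i\) is odd, it takes a loop with \(x(\theta+1)=-x(\theta)\) to a real function with the same symmetry, and such a function has a canonical primitive. We use these primitives to build a one-form on a space of loops. A localization identity for this form (Lemma~\ref{lem:localization}) and a pointwise Pfaffian bound (Lemma~\ref{lem:weight}) give an exponential moment inequality (Proposition~\ref{prop:potential}), from which the theorem follows. Localization on loop spaces is an idea of Atiyah and Witten \cite{Atiyah}. Here all spaces are finite-dimensional.

\paragraph{A Pfaffian bound.}
Let \(\sq(\theta):=\operatorname{sign}(\sin\pi\theta)\). This square wave is odd and satisfies \(\sq(\theta+1)=-\sq(\theta)\). The next lemma is a form of Wick's rule for Clifford algebras. Closely related estimates for time-ordered covariances appear in \cite{PS}, and related Pfaffians on loop spaces in \cite{HL}.

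\begin{lemma}[Time-ordered Pfaffians]
\label{lem:pfaffian}
Let \(v_1,\dots,v_{2k}\in\R^d\), and let \(\theta_1,\dots,\theta_{2k}\in\R\) be distinct modulo \(1\). Then
\[
 \Bigl|\Pf\bigl(\sq(\theta_a-\theta_b)\langle v_a,v_b\rangle\bigr)_{a,b}\Bigr|\le\prod_{a=1}^{2k}|v_a| .
\]
\end{lemma}

\begin{proof}
Replacing \((\theta_a,v_a)\) by \((\theta_a\pm1,-v_a)\) does not change the matrix, and permuting the indices affects only the sign of the Pfaffian. We may thus assume that \(1>\theta_1>\dots>\theta_{2k}\ge0\), so that the \((a,b)\) entry is \(\langle v_a,v_b\rangle\) for \(a<b\).

Let \(c_a\) be the operator on the exterior algebra of \(\R^d\) given by exterior multiplication by \(v_a\) plus contraction with \(v_a\). It is symmetric, and \(c_ac_b+c_bc_a=2\langle v_a,v_b\rangle\). In particular \(\|c_a\|=|v_a|\). Let \(\tr_0\) be the trace normalized by \(\tr_0(I)=1\). Moving \(c_1\) past the other factors and using cyclicity gives
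\[
 \tr_0(c_1\cdots c_{2k})=\sum_{b=2}^{2k}(-1)^b\langle v_1,v_b\rangle\,\tr_0(c_2\cdots\widehat{c_b}\cdots c_{2k}).
\]
This is the first-row expansion of the Pfaffian. By induction the Pfaffian equals \(\tr_0(c_1\cdots c_{2k})\), whose absolute value is at most \(\prod_a\|c_a\|\).
\end{proof}

\paragraph{A space of loops.}
Fix an integer \(J\ge1\). In this paragraph \(j\) ranges over the odd integers in \([1,J]\), and \(\kappa_j:=1-j/(J+1)\). Let \(Z\cong\R^{2D}\) be the space of tuples \(z=(p_j,q_j)_j\) with \(p_j,q_j\in\R^d\), and let \(\nu\) be its standard Gaussian measure. Each \(z\) determines a loop
\[
 x(\theta):=\sum_j\frac{\sqrt8\,\kappa_j}{\pi j}\bigl(p_j\cos\pi j\theta+q_j\sin\pi j\theta\bigr),
 \qquad x(\theta+1)=-x(\theta).
\]
Under \(\nu\), each \(x(\theta)\) is a centered Gaussian vector with covariance \(s_J^2I\), where
\begin{equation}
\label{eq:variance}
 s_J^2=\sum_j\frac{8\kappa_j^2}{\pi^2j^2}\longrightarrow1\qquad(J\to\infty).
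\end{equation}

The time shifts \(x(\theta)\mapsto x(\theta+\tau)\) are induced by a flow of rotations of \(Z\). Its generator \(X\) satisfies \(Xp_j=\pi jq_j\) and \(Xq_j=-\pi jp_j\). Writing \(\dd\) for the exterior derivative on \(Z\), put
\[
 \beta_0:=\sum_j\frac{\langle q_j,\dd p_j\rangle-\langle p_j,\dd q_j\rangle}{2\pi j},
 \qquad
 \omega_0:=\dd\beta_0=\sum_j\sum_{i=1}^d\frac{\dd q_j^i\wedge\dd p_j^i}{\pi j}.
\]
The form \(\beta_0\) is invariant under the flow, and \(\iota_X\beta_0=|z|^2/2\). If \(\Theta\) is a sum of forms of even degree, define a function \([\Theta]\) on \(Z\) by
\[
 \text{top-degree part of }\Theta\wedge e^{\omega_0}=[\Theta]\,\frac{\omega_0^D}{D!}.
\]
Exponentials of two-forms are taken in the exterior algebra, so they are finite sums.

The following is a special case of the localization formula of Duistermaat--Heckman and Berline--Vergne \cite{DH,BV}. We give its standard proof.

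\begin{lemma}[Localization]
\label{lem:localization}
Let \(\beta\) be a smooth flow-invariant one-form on \(Z\) such that \(\beta\) and \(\dd\beta\) have bounded coefficients, and put \(H:=\iota_X\beta\). Then
\[
 \int_Ze^{-H}\,[e^{\dd\beta}]\,d\nu=1 .
\]
\end{lemma}

\begin{proof}
For \(0\le s\le1\), put \(\omega_s:=\omega_0+s\,\dd\beta\) and \(H_s:=|z|^2/2+sH\). Invariance of \(\beta_0+s\beta\) and Cartan's formula give \(\iota_X\omega_s=-\dd H_s\). The form \(\beta\wedge\omega_s^D\) vanishes for reasons of degree. Contracting it with \(X\) yields
\[
 H\omega_s^D=D\,\dd H_s\wedge\beta\wedge\omega_s^{D-1}.
\]
Consequently
\[
 \frac\partial{\partial s}\bigl(e^{-H_s}\omega_s^D\bigr)
 =e^{-H_s}\bigl(D\,\dd\beta\wedge\omega_s^{D-1}-H\omega_s^D\bigr)
 =D\,\dd\bigl(e^{-H_s}\beta\wedge\omega_s^{D-1}\bigr).
\]
Since \(H\) grows at most linearly, these forms have Gaussian decay, uniformly in \(s\). By Stokes' theorem, \(\int_Ze^{-H_s}\omega_s^D\) does not depend on \(s\). Now compare \(s=0\) with \(s=1\), using \(\omega_1^D=[e^{\dd\beta}]\,\omega_0^D\) and the fact that \(\omega_0^D\) is a constant volume form.
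\end{proof}

For \(\theta\in\R\) and \(v\in\R^d\), let \(\lambda(\theta,v)\) be the constant one-form \(\dd\langle v,x(\theta)\rangle\) on \(Z\). The coefficients of \(x(\theta)\) were chosen to make the next bound hold.

\begin{lemma}[Products of evaluation forms]
\label{lem:weight}
For all \(\theta_a\in\R\) and \(v_a\in\R^d\),
\[
 \bigl|[\lambda(\theta_1,v_1)\wedge\dots\wedge\lambda(\theta_{2k},v_{2k})]\bigr|
 \le\prod_{a=1}^{2k}\sqrt2\,|v_a| .
\]
\end{lemma}

\begin{proof}
Any one-forms satisfy \([\lambda_1\wedge\dots\wedge\lambda_{2k}]=\Pf([\lambda_a\wedge\lambda_b])_{a,b}\), because both sides are multilinear and alternating and they agree on coordinate forms. From \([\dd q_j^i\wedge\dd p_j^i]=\pi j\) we get
\[
 [\lambda(\theta_a,v_a)\wedge\lambda(\theta_b,v_b)]
 =2\langle v_a,v_b\rangle\sum_j\kappa_j^2\,\frac4{\pi j}\sin\pi j(\theta_a-\theta_b).
\]
Let \(S_1,\dots,S_{2k}\) be independent random variables on \([-1,1]\) whose density is the Fej\'er kernel
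\[
 \frac12\sum_{|l|\le J}\Bigl(1-\frac{|l|}{J+1}\Bigr)\cos\pi ls .
\]
The Fourier series of \(\sq(\theta)\) is the sum of \(\frac4{\pi l}\sin\pi l\theta\) over all odd \(l\ge1\). Hence, for \(a\ne b\),
\[
 [\lambda(\theta_a,v_a)\wedge\lambda(\theta_b,v_b)]
 =2\langle v_a,v_b\rangle\,\mathbb E\sq(\theta_a+S_a-\theta_b-S_b).
\]
Each index occurs exactly once in each monomial of the Pfaffian. By independence, the expectation can therefore be taken outside the Pfaffian. The numbers \(\theta_a+S_a\) are almost surely distinct modulo \(1\), and Lemma~\ref{lem:pfaffian} applies.
\end{proof}

\paragraph{An exponential moment inequality.}

\begin{proposition}[Admissible potentials]
\label{prop:potential}
Let \(\psi,\varphi\colon\R\to\R\) be bounded, odd and Lipschitz. Let \(V\colon\R\to\R\) be bounded and uniformly continuous, with
\begin{equation}
\label{eq:potential}
 V(s)\le s\psi(s)-|\psi'(s)|+\varphi(s)^2-\sqrt2\,|\varphi'(s)|
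 \qquad\text{for almost every }s.
\end{equation}
Then any odd \(1\)-Lipschitz functions \(g_1,\dots,g_N\colon\R^d\to\R\) satisfy
\[
 \int_{\R^d}\exp\Bigl(-\sum_{i=1}^NV(g_i(x))\Bigr)\,d\nu_d(x)\ge1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing.}
Convolve \(\psi\), \(\varphi\) and the \(g_i\) with smooth even probability densities supported within distance \(\eta\) of the origin. The functions remain odd, their Lipschitz constants do not increase, and they move uniformly by at most a constant times \(\eta\). The absolute value of a smoothed derivative is at most the smoothing of its absolute value. It follows that \eqref{eq:potential} holds for the smoothed functions with \(V\) replaced by \(V-o(1)\), uniformly in \(s\) as \(\eta\to0\). So it suffices to treat smooth \(\psi,\varphi,g_i\).

\emph{Step 2: invariant one-forms.}
Let \(g\) be one of the \(g_i\), and let \((u,w)\) be either \((\psi,\mathrm{id})\) or \((\varphi,\varphi)\). Define functions on \(Z\) by
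\[
 U(\theta):=u(g(x(\theta))),\quad W(\theta):=w(g(x(\theta))),\quad
 \widetilde W(\theta):=\frac12\int_0^1\sq(\theta-\theta')W(\theta')\,d\theta'.
\]
Because \(g\), \(u\) and \(w\) are odd, all three change sign under \(\theta\mapsto\theta+1\). For \(0\le\theta\le1\) we have \(2\widetilde W(\theta)=\int_0^\theta W-\int_\theta^1W\), so \(\partial_\theta\widetilde W=W\). The integrand defining \(\widetilde W\) has period \(1\) in \(\theta'\). Thus the time-\(\tau\) flow pulls \(\widetilde W(\theta)\) back to \(\widetilde W(\theta+\tau)\), and \(X\widetilde W(\theta)=W(\theta)\). Put
\[
 \beta^{u,w}_g:=\int_0^1U(\theta)\,\dd\widetilde W(\theta)\,d\theta .
\]
This integrand also has period \(1\), so \(\beta_g^{u,w}\) is flow-invariant. Moreover,
\begin{equation}
\label{eq:beta}
 \iota_X\beta_g^{u,w}=\int_0^1UW\,d\theta,\qquad
 \dd\beta_g^{u,w}=\frac12\int_0^1\!\!\int_0^1\sq(\theta-\theta')\,\dd U(\theta)\wedge\dd W(\theta')\,d\theta\,d\theta'.
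\end{equation}
Both \(\beta_g^{u,w}\) and its derivative have bounded coefficients, since \(u\), \(u'\), \(w'\) and \(\nabla g\) are bounded.

\emph{Step 3: the pointwise estimate.}
Fix \(z\in Z\). Say that a form at \(z\) has \emph{weight at most \(M\)} if it is an integral of products \(\lambda(\theta_1,v_1)\wedge\dots\wedge\lambda(\theta_{2k},v_{2k})\), with \(k\ge0\) allowed to vary, against a signed measure whose total variation integrates \(\prod_a\sqrt2|v_a|\) to at most \(M\). Weights add under sums and multiply under wedge products. By Lemma~\ref{lem:weight}, a form \(\Theta\) of weight at most \(M\) satisfies \(|[\Theta]|\le M\).

At the point \(z\), the chain rule gives \(\dd U(\theta)=\lambda(\theta,v)\) for a vector \(v\) with \(|v|\le|u'(g(x(\theta)))|\), and similarly for \(\dd W\). Put
\[
 a_g:=\int_0^1|\psi'(g(x(\theta)))|\,d\theta,\qquad
 b_g:=\int_0^1|\varphi'(g(x(\theta)))|\,d\theta .
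\]
By \eqref{eq:beta}, \(\dd\beta_g^{\psi,\mathrm{id}}\) has weight at most \(\frac12(\sqrt2)^2a_g=a_g\). Its exponential therefore has weight at most \(e^{a_g}\).

For the pair \((\varphi,\varphi)\) we have \(U=W\). Expand the \(k\)th power of the two-form in \eqref{eq:beta} and sort the \(2k\) integration variables. The definition of the Pfaffian as a sum over permutations gives de Bruijn's identity \cite{deBruijn}:
\[
 \frac{(\dd\beta_g^{\varphi,\varphi})^k}{k!}
 =\int_{1>\theta_1>\dots>\theta_{2k}>0}\Pf\bigl(\sq(\theta_a-\theta_b)\bigr)\,
 \dd U(\theta_1)\wedge\dots\wedge\dd U(\theta_{2k})\,d\theta_1\cdots d\theta_{2k}.
\]
The Pfaffian here has absolute value at most \(1\), by Lemma~\ref{lem:pfaffian} with \(d=1\). This form thus has weight at most \((\sqrt2\,b_g)^{2k}/(2k)!\). Summing over \(k\), we see that \(\exp(\dd\beta_g^{\varphi,\varphi})\) has weight at most \(e^{\sqrt2\,b_g}\).

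\emph{Step 4: integration.}
Let \(\beta:=\sum_i(\beta_{g_i}^{\psi,\mathrm{id}}+\beta_{g_i}^{\varphi,\varphi})\) and \(H:=\iota_X\beta\). Two-forms commute, so Step~3 gives
\[
 \bigl|[e^{\dd\beta}]\bigr|\le\exp\sum_i\bigl(a_{g_i}+\sqrt2\,b_{g_i}\bigr).
\]
Together with \eqref{eq:beta} and \eqref{eq:potential}, this yields
\[
 e^{-H}\bigl|[e^{\dd\beta}]\bigr|
 \le\exp\Bigl(-\int_0^1\sum_iV\bigl(g_i(x(\theta))\bigr)\,d\theta\Bigr)
 \le\int_0^1\exp\Bigl(-\sum_iV\bigl(g_i(x(\theta))\bigr)\Bigr)d\theta,
\]
where the last step is Jensen's inequality. Integrating against \(\nu\) and applying Lemma~\ref{lem:localization}, we obtain
\[
 1\le\int_{\R^d}\exp\Bigl(-\sum_iV(g_i(s_Jx))\Bigr)\,d\nu_d(x).
\]
Let \(J\to\infty\) and use \eqref{eq:variance} and bounded convergence.
\end{proof}

\paragraph{The choice of potential.}
It remains to find a potential that is barely negative on \((-t,t)\) and arbitrarily large outside. We take for \(\psi\) a solution of Stein's equation \(\psi'-s\psi=\text{const}\), which supplies the Gaussian rate. For \(\varphi\) we take a tangent function, as in the Dirac operator proofs of band width and cube inequalities \cite{Zeidler,WXY}.

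\begin{proof}[Proof of Theorem~\ref{thm:sidak}]
Put
\[
 t_0:=t-\frac2t,\qquad \mu:=\frac{\pi t}{2\sqrt2},\qquad
 \delta:=\frac{\mu^2e^{-t_0^2/2}}{t_0\int_0^{t_0}e^{-u^2/2}\,du}.
\]
We have \(t_0\ge t/2\ge1\), \(t_0^2\ge t^2-4\) and \(\int_0^1e^{-u^2/2}\,du\ge5/6\). Hence
\[
 \delta\le\frac{3\pi^2e^2}{10}\,te^{-t^2/2}\le22\,te^{-t^2/2}.
\]
We define the odd functions \(\psi,\varphi\) by their values for \(s\ge0\). Let
\[
 \psi(s):=\delta e^{s^2/2}\int_0^se^{-u^2/2}\,du\quad(s\le t_0),
 \qquad\psi(s):=\psi(t_0)=\frac{\mu^2}{t_0}\quad(s\ge t_0).
\]
Then \(s\psi-|\psi'|\) equals \(-\delta\) on \([0,t_0)\) and is at least \(\mu^2\) on \((t_0,\infty)\).

Fix \(\Lambda>0\). The function \(\mu\tan(\mu(s-t_0)/\sqrt2)\) increases from \(0\) to \(\infty\) on \([t_0,t)\), so it equals \(\Lambda\) at some \(t_1\in(t_0,t)\). Let \(\varphi\) be this function on \([t_0,t_1]\), and let \(\varphi=0\) on \([0,t_0]\) and \(\varphi=\Lambda\) on \([t_1,\infty)\). On \((t_0,t_1)\) we have \(\varphi^2-\sqrt2|\varphi'|=-\mu^2\).

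The right side of \eqref{eq:potential} is therefore at least \(-\delta\) for almost every \(s\), and at least \(\Lambda^2\) for \(|s|>t_1\). We may take for \(V\) the continuous even function that equals \(-\delta\) on \([0,t_1]\), equals \(\Lambda^2\) on \([t,\infty)\), and is affine in between. Let \(K\) be the set in the theorem. Then \(\sum_iV(g_i)\ge-N\delta\) everywhere, and \(\sum_iV(g_i)\ge\Lambda^2-N\delta\) outside \(K\). Proposition~\ref{prop:potential} gives
\[
 1\le e^{N\delta}\bigl(\nu_d(K)+e^{-\Lambda^2}\bigr).
\]
Letting \(\Lambda\to\infty\) completes the proof.
\end{proof}

\section{Borsuk graphs and the lower bound for the distance}
\label{sec:borsuk}

We now use Theorem~\ref{thm:sidak} to count the sets of a given diameter needed to cover a sphere (Theorem~\ref{thm:cover}). A map of small distortion pulls an efficient cover of \(\Sph^m\) back to \(\Sph^n\). This gives a finite lower bound for the distance (Corollary~\ref{cor:finite}) and one half of part~\ref{item:II} (Corollary~\ref{cor:lower}).

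\paragraph{Caps and nets.}
Let \(\CapVol_\ell(\rho)\) be the normalized volume of a cap of radius \(\rho\) in \(\Sph^\ell\). By \cite[Lemma~2.1]{LMW},
\begin{equation}
\label{eq:caps}
 \frac1{2\ell}\Bigl(\frac{2\rho}\pi\Bigr)^\ell\le\CapVol_\ell(\rho)\le\frac12\sin^\ell\rho
 \qquad(\ell\ge1,\ 0\le\rho\le\pi/2).
\end{equation}
The open caps of radius \(\rho/2\) about a maximal \(\rho\)-separated set are disjoint. Hence, for \(0<\rho\le\pi/2\),
\begin{equation}
\label{eq:net}
 \Sph^\ell\text{ is covered by at most }2\ell(\pi/\rho)^\ell\text{ open caps of radius }\rho .
\end{equation}
We also need an estimate for caps close to a hemisphere. If \(n\ge2\), \(s\ge0\), \(\varepsilon>0\) and \(s+\varepsilon\le\pi/2\), then
\begin{equation}
\label{eq:bigcap}
 \CapVol_n\Bigl(\frac\pi2-s\Bigr)
 =\frac{\int_s^{\pi/2}\cos^{n-1}u\,du}{\int_{-\pi/2}^{\pi/2}\cos^{n-1}u\,du}
 \ge\frac{\varepsilon\sqrt n}4\cos^n(s+\varepsilon).
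\end{equation}
Indeed, the numerator is at least \(\varepsilon\cos^n(s+\varepsilon)\). Since \(\cos u\le e^{-u^2/2}\) on the interval of integration, the denominator is at most \(\sqrt{2\pi/(n-1)}\le4/\sqrt n\).

\paragraph{Covering a sphere by sets of given diameter.}
The \emph{Borsuk graph} \(\Bor_s(\Sph^n)\) joins two points of \(\Sph^n\) when their distance is at least \(s\). Its color classes have diameter at most \(s\). For covers by caps, bounds of the following kind go back to B\'ar\'any--F\"uredi, Carl--Pajor and Gluskin \cite{BF,CP,Gluskin}. Our deduction follows Gluskin's use of \v Sid\'ak's inequality, with distance functions in place of linear functionals.

\begin{theorem}[Covering bound]
\label{thm:cover}
Let \(0<\alpha<\pi/2\), and suppose that \(T:=\sqrt{n+1}\,\sin\alpha\ge3\). If \(\Sph^n\) is the union of \(N\) arbitrary sets of diameter at most \(\pi-2\alpha\), then
\[
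 N\ge\frac{(n+1)\,e^{T^2/2}}{60\,T^5}.
\]
In particular, the right side is a lower bound for the chromatic number of \(\Bor_{\pi-2\alpha}(\Sph^n)\).
\end{theorem}

\begin{proof}
Call the sets \(A_1,\dots,A_N\), and assume that they are nonempty. Put
\[
 d:=n+1,\qquad r_0:=(1-T^{-2})\sqrt d,\qquad t:=r_0\sin\alpha=T-\frac1T\ge2 .
\]
Consider the truncated cones \(C_i:=\{ua:a\in A_i,\ u\ge r_0\}\subset\R^d\). For \(a,a'\in A_i\) the diameter assumption gives \(|a+a'|\ge2\sin\alpha\). So for \(u,u'\ge r_0\),
\[
 |ua+u'a'|^2=(u-u')^2+uu'|a+a'|^2\ge4t^2 .
\]
Thus \(C_i\) and \(-C_i\) are at Euclidean distance at least \(2t\). The function
\[
 g_i(x):=\tfrac12\bigl(\dist(x,-C_i)-\dist(x,C_i)\bigr)
\]
is odd and \(1\)-Lipschitz, and \(g_i\ge t\) on \(C_i\). The sets \(C_i\) cover \(\{|x|\ge r_0\}\), so Theorem~\ref{thm:sidak} implies
\[
 \exp\bigl(-22Nte^{-t^2/2}\bigr)\le\nu_d\{|x|<r_0\}.
\]
Chernoff's bound states that \(\nu_d\{|x|^2\le yd\}\le(ye^{1-y})^{d/2}\) for \(0<y<1\). For \(y=(1-\varepsilon)^2\), this is at most \(e^{-\varepsilon^2d}\). Taking \(\varepsilon=T^{-2}\), we get \(22Nte^{-t^2/2}\ge d/T^4\). The theorem follows from \(t\le T\), \(t^2\ge T^2-2\) and \(22e<60\).
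\end{proof}

\paragraph{From covers to distances.}

\begin{corollary}[Finite lower bound]
\label{cor:finite}
Let \(1\le m<n\) and \(0<\alpha,\rho<\pi/2\), and suppose that \(T:=\sqrt{n+1}\,\sin\alpha\ge3\). If
\begin{equation}
\label{eq:lowercondition}
 (n+1)\,e^{T^2/2}>120\,m\,T^5(\pi/\rho)^m,
\end{equation}
then \(\dgh(\Sph^m,\Sph^n)\ge\frac\pi2-\alpha-\rho\).
\end{corollary}

\begin{proof}
Otherwise some correspondence has distortion less than \(\pi-2\alpha-2\rho\), and it contains the graph of a map \(f\colon\Sph^n\to\Sph^m\). The preimage under \(f\) of a cap of radius \(\rho\) has diameter at most \(\pi-2\alpha\). By \eqref{eq:net}, at most \(2m(\pi/\rho)^m\) such preimages cover \(\Sph^n\). In view of \eqref{eq:lowercondition}, this contradicts Theorem~\ref{thm:cover}.
\end{proof}

For the asymptotic estimates here and in Section~\ref{sec:upper}, write
\[
 L:=\log\frac nm,\qquad\varepsilon_*:=\sqrt{\frac m{nL}}.
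\]
When \(L\ge3\),
\begin{equation}
\label{eq:errors}
 0\le\alpha=O\bigl(\sqrt{mL/n}\bigr)\quad\Longrightarrow\quad
 n\alpha\varepsilon_*+n\varepsilon_*^2+n\alpha^4=O(m).
\end{equation}
For the last term, note that \(n(mL/n)^2=mL^2e^{-L}\).

\begin{corollary}[Asymptotic lower bound for the distance]
\label{cor:lower}
There are absolute constants \(A,L_0\) such that, for \(m\ge3\) and \(L\ge L_0\),
\[
 nh_{m,n}^2\le(m-2)L+Am\log L .
\]
\end{corollary}

\begin{proof}
Let \(B\) be a large absolute constant, and define \(T>0\) by \(T^2=(m-2)L+Bm\log L\). Once \(L\) is large in terms of \(B\), we have \(9\le T^2\le2mL<n\). Let \(\alpha:=\arcsin(T/\sqrt{n+1})\) and \(\rho:=\varepsilon_*\). Then \(\log(1/\rho)=\frac12(L+\log L)\), so the logarithm of the ratio of the two sides of \eqref{eq:lowercondition} is at least
\[
 L+\frac{T^2}2-\frac m2(L+\log L)-m\log\pi-\log120-\frac52\log(2mL).
\]
This equals \(\frac B2m\log L-O(m\log L)\), with an implied constant independent of \(B\). We can therefore fix \(B\) so that \eqref{eq:lowercondition} holds. Corollary~\ref{cor:finite}, the inequality \(\alpha^2\le\sin^2\alpha+\alpha^4/3\) and \eqref{eq:errors} now give
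\[
 nh_{m,n}^2\le n(\alpha+\varepsilon_*)^2\le T^2+O(m).\qedhere
\]
\end{proof}

\section{Projective codes and the upper bound for the distance}
\label{sec:upper}

This section constructs correspondences that match Corollary~\ref{cor:lower}. We use the framework of Harrison and Jeffs (Proposition~\ref{prop:HJ}). For their asymptotic bound they place the \(n+1\) coordinate axes in \(\R^{n+1}\). We use many more lines, chosen at random as in the classical covering argument of Rogers \cite{Rogers}. This is the source of the logarithmic gain.

\paragraph{Correspondences from codes.}

\begin{definition}[\(\alpha\)-codes]
Let \(0<\alpha\le\pi/4\). An \emph{\(\alpha\)-code of size \(N\)} in \(\Sph^\ell\) is a set \(\{\pm p_1,\dots,\pm p_N\}\) of \(2N\) points, at mutual distances at least \(2\alpha\), such that each point of \(\Sph^\ell\) is within \(\pi/2-\alpha\) of one of them.
\end{definition}

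The next statement is a case of \cite[Theorem~3.1]{HJ}. A short proof is included for completeness.

\begin{proposition}[Harrison--Jeffs]
\label{prop:HJ}
If \(\Sph^m\) and \(\Sph^n\) contain \(\alpha\)-codes of the same size, then \(h_{m,n}\ge\alpha\).
\end{proposition}

\begin{proof}
Write the codes as \((p_i)\subset\Sph^m\) and \((q_i)\subset\Sph^n\), indexed by \(i=\pm1,\dots,\pm N\), with \(p_{-i}=-p_i\) and \(q_{-i}=-q_i\). Let \(F_i\) and \(G_i\) be their closed Voronoi cells. Each cell lies within \(\pi/2-\alpha\) of its center, and at distance at least \(\alpha\) from every other center. The correspondence
\[
 \mathcal R:=\bigcup_i\bigl(\{p_i\}\times G_i\bigr)\cup\bigl(F_i\times\{q_i\}\bigr)
\]
is invariant under simultaneous negation. To prove \(\dis(\mathcal R)\le\pi-2\alpha\), it is therefore enough to show that
\[
 d_m(x,x')+d_n(y,-y')\ge2\alpha\qquad\text{for all }(x,y),(x',y')\in\mathcal R .
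\]
Suppose first that \((x,y)\in\{p_i\}\times G_i\) and \((x',y')\in\{p_j\}\times G_j\). The first term is at least \(2\alpha\) if \(i\ne j\), and the second is at least \(2\alpha\) if \(i=j\). The case \(y=q_i\), \(y'=q_j\) is the same with the two spheres exchanged and \(j\) replaced by \(-j\). Finally, suppose that \((x,y)\in\{p_i\}\times G_i\) and \((x',y')\in F_j\times\{q_j\}\). If \(j\ne\pm i\), both terms are at least \(\alpha\). If \(j=\pm i\), one of them is at least \(\pi/2\).
\end{proof}

\paragraph{Existence of codes.}

\begin{proposition}[Finite upper bound]
\label{prop:upper}
Let \(1\le m<n\) and \(0<\varepsilon\le\alpha\le1/128\). If
\begin{equation}
\label{eq:uppercondition}
 \varepsilon\cos^n(\alpha+2\varepsilon)\ge2\sqrt n\,(2\alpha)^m\log\frac{13}\varepsilon,
\end{equation}
then \(\dgh(\Sph^m,\Sph^n)\le\frac\pi2-\alpha\).
\end{proposition}

\begin{proof}
We find \(\alpha\)-codes of size \(N:=\lceil(\sin2\alpha)^{-m}\rceil\) in both spheres. Note that \(N\ge(2\alpha)^{-m}\ge64^m\).

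Let \(\ell\in\{m,n\}\). An \(\alpha\)-code in \(\Sph^\ell\) of size \(k<N\) can be enlarged. Indeed, by \eqref{eq:caps}, the caps of radius \(2\alpha\) about its points have total volume at most \(k\sin^\ell2\alpha<1\), and we may add an antipodal pair outside them. It thus suffices to find codes of size at most \(N\).

Take a maximal family of lines in \(\R^{\ell+1}\) with pairwise angles at least \(\pi/4\). Its unit vectors form an \(\alpha\)-code. The open caps of radius \(\pi/8\) about them are disjoint, so by \eqref{eq:caps} the size is at most \(\ell4^\ell\le8^\ell\). This deals with \(\Sph^m\), and also with \(\Sph^n\) if \(N\ge8^n\).

If \(N<8^n\), choose \(q_1,\dots,q_N\in\Sph^n\) independently and uniformly. The probability that two of the lines \(\R q_i\) make an angle less than \(2\alpha\) is at most \(\binom N2\sin^n2\alpha<1/2\). Put \(v:=\CapVol_n(\pi/2-\alpha-\varepsilon)\). By \eqref{eq:bigcap} and \eqref{eq:uppercondition},
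\[
 2Nv\ge\frac{\varepsilon\sqrt n}{2(2\alpha)^m}\cos^n(\alpha+2\varepsilon)\ge n\log\frac{13}\varepsilon .
\]
Fix an \(\varepsilon\)-net of \(\Sph^n\) as in \eqref{eq:net}. The probability that some net point is farther than \(\pi/2-\alpha-\varepsilon\) from all the points \(\pm q_i\) is at most
\[
 2n(\pi/\varepsilon)^n(1-2v)^N\le2n(\pi/13)^n\le\frac12 .
\]
With positive probability neither event occurs, and then the points \(\pm q_i\) form an \(\alpha\)-code. Now apply Proposition~\ref{prop:HJ}.
\end{proof}

\begin{corollary}[Asymptotic upper bound for the distance]
\label{cor:upper}
There are absolute constants \(A,L_0\) such that, for \(m\ge3\) and \(L\ge L_0\),
\[
 nh_{m,n}^2\ge(m-2)L-Am\log L .
\]
\end{corollary}

\begin{proof}
Define \(\alpha>0\) by \(n\alpha^2=(m-2)L-Am\log L\), and take \(\varepsilon=\varepsilon_*\). Since \(m-2\ge m/3\), for \(L\) large in terms of \(A\) we have
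\[
 \tfrac14Le^{-L}\le\alpha^2\le Le^{-L},\qquad\varepsilon\le\alpha\le\tfrac1{128}.
\]
Using \(\log\cos u=-u^2/2+O(u^4)\) and \eqref{eq:errors}, we find
\begin{align*}
 n\log\cos(\alpha+2\varepsilon)&\ge-\tfrac12n\alpha^2-O(m),\\
 m\log\frac1{2\alpha}&\ge\tfrac12mL-O(m\log L),\\
 \log\Bigl(\frac{2\sqrt n}\varepsilon\log\frac{13}\varepsilon\Bigr)&=L+\tfrac12\log m+O(\log L).
\end{align*}
The logarithm of the ratio of the two sides of \eqref{eq:uppercondition} is therefore at least
\[
 \tfrac12(m-2)L-\tfrac12n\alpha^2-O(m\log L)=\tfrac A2m\log L-O(m\log L).
\]
The implied constant does not depend on \(A\). For \(A\) large enough \eqref{eq:uppercondition} holds, and so \(h_{m,n}\ge\alpha\).
\end{proof}

For comparable dimensions a constant lower bound on the deficit is all we need. It can also be obtained from the joins of \cite{KLM}.

\begin{corollary}[Comparable dimensions]
\label{cor:bounded}
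For each \(q>1\) there is \(\alpha_q>0\) such that \(h_{m,n}\ge\alpha_q\) whenever \(2\le m<n\le qm\).
\end{corollary}

\begin{proof}
Choose \(0<\alpha\le1/128\) with \(\cos^q(3\alpha)\ge1/2\) and \(128\sqrt q\,\alpha\log(13/\alpha)\le1\). Then
\[
 \frac{2\sqrt n\,(2\alpha)^m}{\cos^n(3\alpha)}\log\frac{13}\alpha
 \le2\sqrt q\,(8\alpha)^m\log\frac{13}\alpha
 \le128\sqrt q\,\alpha^2\log\frac{13}\alpha\le\alpha .
\]
Hence Proposition~\ref{prop:upper} applies with \(\varepsilon=\alpha\).
\end{proof}

\section{Consequences and comparison with the volume bound}
\label{sec:consequences}

We assemble the estimates of Sections~\ref{sec:borsuk} and~\ref{sec:upper} to finish the proof of the Main Theorem, and then locate the gain over \cite{LMW}.

\paragraph{Proof of parts \ref{item:II} and \ref{item:III} of the Main Theorem.}
When \(L=\log(n/m)\) exceeds an absolute constant \(L_0\), part~\ref{item:II} is the combination of Corollaries~\ref{cor:lower} and~\ref{cor:upper}. When \(L\le L_0\), both \(nh_{m,n}^2\) and \((m-2)L\) are \(O(m)\), while \(\log\log(3n/m)>\log\log3>0\). So part~\ref{item:II} holds in this range too. The asymptotic formula follows because \(m-2\ge m/3\) and \(\log L=o(L)\).

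For the same reason there is an absolute constant \(L_1\) such that \(mL/4\le nh_{m,n}^2\le2mL\) when \(L\ge L_1\). When \(L\le L_1\), both \(h_{m,n}\) and \(\frac mn\log\frac{en}m\) lie between positive absolute constants, the former by Corollary~\ref{cor:bounded}. This proves part~\ref{item:III}.\qed

\paragraph{The ratio \(R(m,n)\).}
Since \(\dgh(\Sph^m,\Sph^n)\le\pi/2<c_{m,n}\), we have \(R(m,n)\to2\) exactly when \(c_{m,n}\to\pi/2\) and \(h_{m,n}\to0\). By part~\ref{item:I}, the first condition is equivalent to \(\log n/m\to0\), and it forces \(m\to\infty\). Given this, part~\ref{item:III} shows that the second is equivalent to \(m/n\to0\). The proof of the Main Theorem is complete.

\begin{remark}[Comparison with the cap-volume bound]
The estimate \(h_{m,n}\le\gamma_{m,n}\) is derived in \cite[Corollary~3.6]{LMW} from
\[
 \dgh(\Sph^m,\Sph^n)\ge\sup_{0<\rho<\pi/2}\bigl[\CapVol_n^{-1}(\CapVol_m(\rho))-\rho\bigr].
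\]
No choice of \(\rho\) gives the correct constant. Fix \(m\ge3\), and suppose that the bracket equals \(\pi/2-b\) with \(b\le\gamma_{m,n}\). Then \(\rho\le b\), and \eqref{eq:bigcap} and \eqref{eq:caps} give
\[
 \tfrac14\cos^n(b+n^{-1/2})\le\CapVol_n(\pi/2-b)\le\CapVol_m(\rho)\le b^m\le n^{-m/2+o(1)}.
\]
Thus \(nb^2\ge(m-o(1))\log n\). The passage from \(m\) to \(m-2\) comes from the factor \(n+1\) in Theorem~\ref{thm:cover}.
\end{remark}

\begin{remark}[Borsuk graphs detect the asymptotics]
Lim, M\'emoli and Wang bound \(2\dgh\) from below by an interleaving distance \(d_{\mathrm I}\) between the filtrations of Borsuk graphs \cite[Definition~3.2 and Proposition~3.3]{LMW}. An interleaving with shift \(\delta\) supplies a homomorphism \(\Bor_{2\rho+\delta}(\Sph^n)\to\Bor_{2\rho}(\Sph^m)\), under which open caps of radius \(\rho\) have preimages of diameter at most \(2\rho+\delta\). The proof of Corollary~\ref{cor:finite} uses nothing more. Parts~\ref{item:II} and~\ref{item:III} therefore remain true with \(\frac12d_{\mathrm I}\) in place of \(\dgh\).
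\end{remark}

\begin{remark}[The two-sphere]
For \(m=2\), both \(h_{2,n}\) and \(\pi-c_{2,n}\) have order \(n^{-1/2}\), by \cite{HJ,Polymath} and \eqref{eq:LMW}. This corresponds to bounded \(T\) in Theorem~\ref{thm:cover}, where the factor \(60T^5\) is too crude to compare the two constants. That is why our method leaves \cite[Question~1]{LMW} open.
\end{remark}

\end{document}
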